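\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\kb}{\overline{k}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varpi}
\newcommand{\s}{\sigma}
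\newcommand{\ft}{{}^{\tau}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Higher Siegel--Weil: an elementary proof]{An elementary proof of the
higher Siegel--Weil formula: \\ the non-singular terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feng, Yun and Zhang which equates the
degrees of non-singular special $0$-cycles on the moduli of Hermitian shtukas
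with central derivatives of Fourier coefficients of a Siegel--Eisenstein series.
The proof covers all ranks, all numbers of legs and all \'etale double covers.
Its tools are character sums and classical intersection theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The formula of Siegel and Weil \cite{Weil} identifies averaged representation
numbers of quadratic or Hermitian forms with Fourier coefficients of an
Eisenstein series. Kudla \cite{Kud} found that the first central derivative of
such a series records intersection numbers of arithmetic cycles. For unitary
Shimura varieties, the precise statement for non-singular coefficients was
conjectured by Kudla and Rapoport \cite{KR} and proved by Li and Zhang \cite{LZ}.

Over function fields, Feng, Yun and Zhang \cite{FYZ} interpreted the derivatives
of every order, using shtukas with many legs. They attach a perverse sheaf to
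each side of their formula, and compare the two through a Springer theory for
Hermitian torsion sheaves. The method was carried over to coefficients of corank
one in \cite{FHM}. To our knowledge it has remained the only proof.

In this paper we prove their theorem by evaluating both sides directly. We use
no perverse sheaves or \'etale cohomology, no Springer representations, no
Hitchin stacks and no formula for representation densities. No result of
\cite{FYZ} is assumed.

\subsection{Statement of main result}\label{ss:statement}
Fix a finite field $k=\F_q$ of odd characteristic and a smooth projective
geometrically connected curve $X$ over $k$. Let $\nu\colon X'\to X$ be an
\'etale double cover, possibly disconnected, with involution $\s$. For a vector
bundle $\cG$ on $X'$ put $\cG^\vee=\underline{\Hom}(\cG,\omega_{X'})$. A map
$a\colon\cG\to\s^*\cG^\vee$ is \emph{Hermitian} if $\s^*a^\vee=a$.

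\subsubsection{Special cycles}
The stack $\Sht^r=\Sht^r_{U(n)}$ of Hermitian shtukas of rank $n$ with $r$ legs
is smooth of dimension $rn$. Over it lies the special cycle $\cZ^r_\cG(a)$, which
classifies a shtuka with a map from $\cG$ inducing the form $a$. We write
$\cZ^r_\cG$ for the disjoint union over all $a$, and $\cZ^{r,\circ}_\cG$ for its
open part where the map from $\cG$ is injective. The definitions are recalled in
\S\ref{ss:sht}.

Let $\cE$ have rank $n$, let $a\colon\cE\to\s^*\cE^\vee$ be Hermitian and
injective, and put $\cQ=\coker(a)$. A \emph{good framing} is an inclusion
$\cL_1\oplus\dots\oplus\cL_n\subset\cE$ of a sum of line bundles which is an
equality near $\supp\cQ$. (To obtain one, trivialize $\cE$ on a dense open set
containing $\supp\cQ$ and saturate the coordinate lines.) Following
\cite[\S7]{FYZ}, put
\begin{equation}\label{eq:class}
[\cZ^r_\cE(a)]=\Bigl([\cZ^{r,\circ}_{\cL_1}]\cdot_{\Sht^r}\ \cdots\
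\cdot_{\Sht^r}[\cZ^{r,\circ}_{\cL_n}]\Bigr)\Big|_{\cZ^r_\cE(a)}
\in\Ch_0(\cZ^r_\cE(a)).
\end{equation}
We check in \S\ref{s:cycles} that this makes sense: each factor is a fundamental
cycle of pure dimension $r(n-1)$, and $\cZ^r_\cE(a)$ is a projective scheme which
is open in the fiber product of the $\cZ^{r,\circ}_{\cL_j}$.

\subsubsection{The main result}
Let $\wt E_a(m(\cE),s,\Phi)$ be the normalized Fourier coefficient of the
unramified Siegel--Eisenstein series on $U(n,n)$, defined in \eqref{eq:norm}.

\begin{thm}[Feng--Yun--Zhang]\label{th:main}
Let $n\ge1$ and $r\ge0$, let $(\cE,a)$ be as above, and put
$d=n\deg\omega_X-\deg\cE$. The class \eqref{eq:class} does not depend on the good
framing, and
\[
\deg[\cZ^r_\cE(a)]=\frac1{(\log q)^r}
\Bigl(\frac{\mathrm d}{\mathrm ds}\Bigr)^r\Big|_{s=0}
\Bigl(q^{ds}\,\wt E_a(m(\cE),s,\Phi)\Bigr).
\]
\end{thm}

\subsection{Method of proof}
Both sides will be expressed through one family of polynomials
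$\Sub_\lambda(T,z)$, indexed by partitions. Put $\Sub_\varnothing=1$. If
$\lambda$ has largest part $l\ge1$, let $\lambda^-$ be obtained by lowering one
such part by $1$, let $\mu$ be obtained by deleting it, and put
\begin{equation}\label{eq:rec}
\Sub_\lambda(T,z)=\Sub_{\lambda^-}(T,z)+T^lz^{|\mu|}\Sub_\mu(T/z,z).
\end{equation}
For a closed point $v$ of $X$, let $\lambda(v)$ be the partition formed by the
valuations of the elementary divisors of $a$ at $v$. Let $\eta_v=1$ if $v$ splits
in $X'$ and $\eta_v=-1$ otherwise. Since $\cQ$ has degree $2d$, we have
$d=\sum_v|\lambda(v)|\deg v$. There are three steps.

\subsubsection{Step (1)}
We show in \S\ref{s:Eis} that
\begin{equation}\label{eq:Eis}
\wt E_a(m(\cE),s,\Phi)=\prod_v\Sub_{\lambda(v)}(\eta_vq_v^{-2s},\,\eta_vq_v),
\qquad q_v=q^{\deg v}.
\end{equation}
The recursion \eqref{eq:rec} comes from completing a square in the local
Whittaker integral.

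\subsubsection{Step (2)}
We show in \S\ref{s:cycles} that \eqref{eq:class} depends only on the
\emph{scheme} $\cZ^r_\cE(a)$: it is the $0$-dimensional part of Fulton's
canonical class. The reason is that the equations of the cycle take values in a
bundle with the same $K$-theory class as the ambient tangent bundle.
Independence of the framing follows at once. Moreover, we may now compute the
degree from any other system of equations with this property, without relating
it to the first. This replaces the comparison of cycle classes in
\cite[\S10]{FYZ}.

\subsubsection{Step (3)}
The scheme $\cZ^r_\cE(a)$ parametrizes chains of points in a scheme $B$ of
subspaces stable under a nilpotent operator. One explicit degeneration
(\S\ref{s:sub}) shows that $\Ch_*(B)$ embeds in the Chow group of a product of
Grassmannians. It also shows that the degree is the trace on $\Ch_*(B)$ of
Frobenius times the $r^{\rm th}$ power of a Hecke operator (\S\ref{s:trace}). The
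Chow groups of Grassmannians carry an action of $\GL_2$. The Hecke operator is the
matrix
\[
w=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
acting through the Lie algebra, and Frobenius at an inert place is, up to a
scalar in each degree, $w$ acting through the group. Diagonalizing $w$ gives the
right side of \eqref{eq:Eis} (\S\ref{s:match}).

\subsubsection{Relation to earlier work}
From \cite{FYZ} we take the description of $\cZ^r_\cE(a)$ by Lagrangian
subsheaves of $\cQ$, and the plan, which goes back to \cite{YZ}, of writing the
degree as a trace. Lemma \ref{l:open} and Proposition \ref{p:dim} have
counterparts in \cite[\S7, \S9]{FYZ}, with different proofs. The equations in
\S\ref{ss:class} are a concrete form of the derived structure of \cite{FYZ2}.
That a virtual class is determined by the underlying scheme and a $K$-theory
class is an observation of Siebert \cite{Sie}, based on
\cite[Example 4.2.6]{Ful}.

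Recursions for Siegel series that remove a largest elementary divisor appear in
\cite{Kat} and \cite[\S3]{LZ}; see \cite{Hir,CY} for other formulas. The scheme
$B$ is a Springer fiber for a parabolic subgroup. Cohomological analogues of the
embedding and of the $\GL_2$-action in Step (3) are well known
\cite{HS,BO,Gin}, and the substitution $q\mapsto-q$ is an instance of Ennola
duality. Our computation of that sign on Chern roots is modeled on
\cite[\S4.6]{FYZ}. The degeneration uses block companion matrices, as in
\cite{MV}, and we exploit it in the way that decompositions of the diagonal are
used in \cite{ES}. All that we need of these facts is proved below.

\subsection{Notation}
Let $F$ and $F'$ be the rings of rational functions on $X$ and $X'$, and let
$\eta$ be the quadratic id\`ele class character of $F'/F$. We fix a uniformizer
$\vp_v$ at each closed point $v$ of $X$. The $q$-power Frobenius is $\Fr$, and
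$\ft(-)$ denotes pullback by the Frobenius of a test scheme $S$.

Chow groups have rational coefficients. We use the refined Gysin maps of
\cite[Chapter 6]{Ful}, extended to Deligne--Mumford stacks in \cite{Vis}. They are
functorial, and commute with each other, with flat pullback and with proper
pushforward. For a map $f\colon Y\to Y'$ of smooth varieties,
$f^!\beta=\Delta_{Y'}^!([Y]\times\beta)$.

\part{The analytic side}

\section{Fourier coefficients and Siegel series}\label{s:Eis}

\subsection{The Eisenstein series}
Write $g^*$ for the conjugate transpose of a matrix $g$. The Siegel parabolic of
$U(n,n)$ consists of the products $n(b)m(\alpha)$, where
$n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b=b^*$ and
$m(\alpha)=\diag(\alpha,(\alpha^*)^{-1})$. Fix an unramified character $\chi$ of
$\BA_{F'}^\times/F'^\times$ extending $\eta^n$. Let $\Phi=\prod_v\Phi_v$ be the
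spherical function on $U(n,n)(\BA_F)$ with $\Phi(1,s)=1$ and
\[
\Phi(n(b)m(\alpha)g,s)=\chi(\det\alpha)\,|\det\alpha|_{F'}^{s+n/2}\,\Phi(g,s),
\]
and let $E(g,s,\Phi)$ be its Eisenstein series. A generic trivialization of $\cE$
represents $\cE$ by some $\alpha\in\GL_n(\BA_{F'})$ with
$|\det\alpha|_{F'}=q^{\deg\cE}$, and represents $a$ by a Hermitian matrix of
rational differentials. For a nontrivial character $\psi_0$ of $k$, and the Haar
measure of total mass $1$, put
\begin{gather}
E_a(m(\cE),s,\Phi)=\int_{\Herm_n(F)\backslash\Herm_n(\BA_F)}
E(n(b)m(\alpha),s,\Phi)\,\psi_0(-\Res\Tr(ab))\,\mathrm db,\notag\\
\wt E_a(m(\cE),s,\Phi)=
\frac{q^{(s-\frac n2)\deg\cE+\frac{n^2}2\deg\omega_X}}{\chi(\det\cE)}
\prod_{i=1}^nL(2s+i,\eta^i)\cdot E_a(m(\cE),s,\Phi).\label{eq:norm}
\end{gather}

As $F'/F$ is unramified, a Hermitian matrix at $v$ can be made diagonal by an
integral change of basis, with each entry zero or a power of $\vp_v$. (See
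\cite{Jac} for inert $v$; for split $v$ this is the theory of elementary
divisors.) So we may assume that $\alpha_v^*a\alpha_v$ is
$\vp_v^{\lambda(v)}:=\diag(\vp_v^{\lambda(v)_i})$ times a generator of
$\omega_{X,v}$, where $\lambda(v)$ is padded with zeros.

Since $a$ is non-singular, only the open Bruhat cell contributes to $E_a$, which
for $\Re s\gg0$ unfolds to an Euler product (cf.\ \cite[\S4]{Kud}). The
substitution $b\mapsto\alpha b\alpha^*$ and the passage to local measures cancel
the fraction in \eqref{eq:norm}, and leave
\begin{equation}\label{eq:unfold}
\wt E_a(m(\cE),s,\Phi)=\prod_{i=1}^nL(2s+i,\eta^i)\prod_v
\int_{\Herm_n(F_v)}
\Phi_v\left(\left(\begin{smallmatrix}0&-1\\1&b\end{smallmatrix}\right),s\right)
\psi_v\bigl(\Tr\vp_v^{\lambda(v)}b\bigr)\,\mathrm db .
\end{equation}
Here $\psi_v$ has conductor $\cO_v$, and $\Herm_n(\cO_v)$ has volume $1$.

\subsection{The local Siegel series}
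For the rest of this section fix $v$ and drop it from the notation. Thus $F$ is a
local field with integers $\cO$ and residue cardinality $q$, the ring $\cO'$ is
its split or unramified quadratic order, and $\eta=\pm1$. Put $z=\eta q$.

For $b\in\Herm_n(F)$ define $\kappa(b)$ by
$[\cO'^n+b\cO'^n:\cO'^n]=q^{2\kappa(b)}$. If $b$ is diagonal, $\kappa(b)$ is the
sum of the pole orders of its entries. For $\lambda\in\mathbf Z_{\ge0}^n$ define
the power series
\[
W_n(\lambda;Y)=\sum_{b\in\Herm_n(F)/\Herm_n(\cO)}\psi(\Tr\vp^\lambda b)\,
Y^{\kappa(b)} .
\]
It is symmetric in the entries of $\lambda$.

The local integral in \eqref{eq:unfold} equals $W_n(\lambda;z^{-n}q^{-2s})$.
Indeed, to evaluate $\Phi$ we may take $b$ diagonal. An integral entry contributes
$1$. An entry $\beta$ with a pole of order $j>0$ contributes
$\eta^{nj}q^{-j(2s+n)}=(z^{-n}q^{-2s})^j$, because
\[
\begin{pmatrix}0&-1\\1&\beta\end{pmatrix}=
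\begin{pmatrix}\beta^{-1}&-1\\0&\beta\end{pmatrix}
\begin{pmatrix}1&0\\\beta^{-1}&1\end{pmatrix}.
\]

We will need the Gauss integral
\begin{equation}\label{eq:Gauss}
\int_{\cO'}\psi(\vp^{-j}u\bar u)\,\mathrm du=z^{-j}\qquad(j\ge0).
\end{equation}
In the split case this is orthogonality of characters. In the inert case, the
norm is surjective on units. So for $j=1$ the integral is
$q^{-2}(1-(q+1))=-q^{-1}$. For $j\ge2$ the units contribute $0$, and $\vp\cO'$
contributes $q^{-2}$ times the integral for $j-2$.

\subsection{The recursion}

\begin{prop}\label{p:Siegel}
We have
$W_n(\lambda;z^{-n}T)=\Sub_\lambda(\eta T,z)\prod_{i=1}^n(1-z^{-i}T)$.
Consequently \eqref{eq:Eis} holds.
\end{prop}

\begin{proof}
We use induction on $n+|\lambda|$, the case $n=0$ being trivial. Write
$\lambda=(\mu,l)$ with $l$ a largest entry, and write
$b=\left(\begin{smallmatrix}b'&c\\c^*&\beta\end{smallmatrix}\right)$ with
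$\beta\in F$. For fixed $\beta$, the sum of $\psi(\Tr\vp^\mu b')Y^{\kappa(b)}$
over $(b',c)$ depends only on the pole order $j\ge0$ of $\beta$, as one sees by
scaling the last basis vector by a unit. Call this sum $G_j$. For $l'\ge0$, the
sum of $\psi(\vp^{l'}\beta)$ over $\beta\in\vp^{-j}\cO/\cO$ is $q^j$ if $j\le l'$
and $0$ otherwise. Hence
\begin{equation}\label{eq:telescope}
W_n((\mu,l');Y)=\sum_{j=0}^{l'}q^j(G_j-G_{j+1})\qquad(l'\ge0).
\end{equation}
We claim that
\begin{equation}\label{eq:Gj}
G_j=z^{|\mu|}(z^{n-1}Y)^j\,W_{n-1}(\mu;Y)\qquad(j\ge l).
\end{equation}

Take $\beta=\vp^{-j}$. For $u\in\cO'^{n-1}$, the change of basis
$\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ preserves $\beta$ and
$\kappa(b)$, and acts by
\begin{equation}\label{eq:shear}
(b',c)\longmapsto(b'+uc^*+cu^*+\beta uu^*,\ c+\beta u).
\end{equation}
Average over $u\in\vp^j\vp^{-\mu}\cO'^{n-1}$, which lies in $\cO'^{n-1}$ because
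$j\ge l$. For such $u$ we have $\beta u^*\vp^\mu u\in\cO$, so \eqref{eq:shear}
multiplies the summand by $\psi(\operatorname{tr}_{F'/F}(c^*\vp^\mu u))$. This
character of $u$ is trivial exactly when $c\in\beta\cO'^{n-1}$. Thus only the
terms $c=\beta u$, with $u\in(\cO'/\vp^j)^{n-1}$, survive. For these,
\eqref{eq:shear} carries $\diag(b'',\beta)$ to $b$, where $b''=b'-\beta uu^*$.
So $\kappa(b)=\kappa(b'')+j$, and
\[
G_j=Y^j\,W_{n-1}(\mu;Y)\sum_{u\in(\cO'/\vp^j)^{n-1}}\psi(\beta u^*\vp^\mu u).
\]
By \eqref{eq:Gauss} the last sum is $\prod_iq^{2j}z^{\mu_i-j}=z^{|\mu|+(n-1)j}$.
This proves \eqref{eq:Gj}.

Now put $Y=z^{-n}T=z^{-(n-1)}(T/z)$. By \eqref{eq:Gj} and the induction
hypothesis,
\[
q^l(G_l-G_{l+1})=(\eta T)^lz^{|\mu|}\Sub_\mu(\eta T/z,z)\prod_{i=1}^n(1-z^{-i}T).
\]
If $l=0$, then $\lambda=0$ and the left side is $W_n(\lambda;Y)$, so we are done.
If $l\ge1$, the left side is $W_n(\lambda;Y)-W_n(\lambda^-;Y)$ by
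\eqref{eq:telescope}, and we conclude by \eqref{eq:rec}.

Finally, for $T=q^{-2s}$ the factors $1-z^{-i}T$ cancel the Euler factors of the
$L$-functions in \eqref{eq:unfold}. This gives \eqref{eq:Eis}.
\end{proof}

\part{The geometric side}

\section{Subspaces stable under a nilpotent operator}\label{s:sub}

In this section we work over $\kb$. We determine the Chow groups of the schemes
of stable subspaces, and a Hecke operator on them.

\subsection{Setup}\label{ss:setup}
Let $(M_y,e_y)_{y\in\Sigma}$ be a finite family of finite-dimensional vector
spaces with nilpotent endomorphisms. Let $P_y=\coprod_i\Gr(i,M_y)$, and let
$B_y\subset P_y$ be the closed subscheme of $e_y$-stable subspaces. Put
\[
P=\prod_yP_y,\qquad B=\prod_yB_y,\qquad \frg=\prod_y\End(M_y),\qquad e=(e_y)\in\frg .
\]
For $\alpha\in\Ch^*(P)$ and $\beta\in\Ch_*(B)$ put
$\langle\alpha,\beta\rangle=\deg(\alpha\cap\beta)$.

Let $H\subset P\times P$ be the variety of pairs $(N,N')$ which agree at all $y$
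but one, and at that $y$ are such that one subspace is a hyperplane in the other.
Its projections $p,p'\colon H\to P$ are projective bundles on each component.
Let $\wt P\subset\frg\times P$ and $\wt H\subset\frg\times H$ be the loci where
the endomorphism preserves the subspaces, with projections
$\wt p,\wt p'\colon\wt H\to\wt P$. The fiber of $\wt P$ over $e$ is $B$.

The schemes $\wt P$ and $\wt H$ are the kernels of the surjections of vector
bundles $\frg\otimes\cO_P\to T_P$ and $\frg\otimes\cO_H\to T_H$. They are
therefore smooth of pure dimension $\dim\frg$, and in their Grothendieck groups
of vector bundles
\begin{equation}\label{eq:trivial}
[T_{\wt P}]=[\frg\otimes\cO],\qquad [T_{\wt H}]=[\frg\otimes\cO].
\end{equation}

\subsection{A degeneration}

\begin{lemma}\label{l:Gamma}
There exist an open neighborhood $\frg^\circ\subset\frg$ of $e$, with preimage
$\wt P^\circ\subset\wt P$, a map $\rho\colon\A^1\times\frg^\circ\to\frg$, and a
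closed subscheme $\Gamma\subset\A^1\times\wt P^\circ\times\wt P$ lying over the
graph of $\rho$, with the following properties.
\begin{enumerate}
\item We have $\rho(\theta,e)=e$ and $\rho(0,A)=e$ for all $\theta$ and $A$.
\item $\Gamma$ is flat over $\A^1$, of pure relative dimension $\dim\frg$.
\item The fiber $\Gamma_1$ is the graph of a map $\wt P^\circ\to\wt P$ which is
the identity on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Jordan basis $e^jv_i$, $0\le j<\lambda_i$, of $\bigoplus_yM_y$, with each
$v_i$ in some $M_y$. Let $\frg^\circ$ be the set of $A$ for which the vectors
$A^jv_i$, $0\le j<\lambda_i$, are still a basis. Define
$\gamma=\gamma(\theta,A)\in\frg$ by
\[
\gamma(A^jv_i)=\theta^{\lambda_i-j}e^jv_i\qquad(0\le j<\lambda_i),
\]
and for $\theta\ne0$ put $\rho(\theta,A)=\theta\,\gamma A\gamma^{-1}$. Then
\[
\rho(\theta,A)\,e^jv_i=e^{j+1}v_i\quad(j<\lambda_i-1),\qquad
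\rho(\theta,A)\,e^{\lambda_i-1}v_i=\gamma(A^{\lambda_i}v_i).
\]
These formulas extend $\rho$ to $\theta=0$. They give (1), since
$e^{\lambda_i}v_i=0$ and $\gamma(0,A)=0$. For $\theta\ne0$ we have a map
$\wt P^\circ\to\wt P$ given by $(A,N)\mapsto(\rho(\theta,A),\gamma N)$. Let
$\Gamma$ be the closure of the family of graphs of these maps. Then (2) is clear,
and (3) holds because $\gamma(1,e)=1$.
\end{proof}

By (1), the fiber $\Gamma_0$ lies in $\wt P^\circ\times B$. This is open in a
vector bundle over $P\times B$, and $P$ has a cell decomposition. So by
\cite[Propositions 1.8, 1.9 and Example 1.10.2]{Ful} there is a finite sum
\begin{equation}\label{eq:decomp}
[\Gamma_0]=\sum_j(\alpha_j\cap[\wt P^\circ])\times\beta_j
\ \text{ in }\Ch_*(\wt P^\circ\times B),\qquad
\alpha_j\in\Ch^*(P),\ \beta_j\in\Ch_*(B).
\end{equation}

\begin{prop}\label{p:diag}
Every $\beta\in\Ch_*(B)$ satisfies
$\beta=\sum_j\langle\alpha_j,\beta\rangle\beta_j$. In particular
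$\Ch_*(B)\to\Ch_*(P)$ is injective, and an endomorphism $\Psi$ of $\Ch_*(B)$ has
trace $\sum_j\langle\alpha_j,\Psi\beta_j\rangle$.
\end{prop}

\begin{proof}
Intersect $[\Gamma]$ with $\beta$ along the factor $\wt P^\circ$. By Lemma
\ref{l:Gamma}(1), the class $\Delta_{\wt P}^!([\Gamma]\times\beta)$ is supported
on a closed subscheme of $\A^1\times B\times B$. Push it forward to
$\A^1\times B$, keeping the last factor. Its specialization at $1$ is $\beta$, by
Lemma \ref{l:Gamma}(3). Its specialization at $0$ is
$\sum_j\langle\alpha_j,\beta\rangle\beta_j$, by \eqref{eq:decomp}. The two agree,
since every class on $\A^1\times B$ is pulled back from $B$.
\end{proof}

\subsection{Chow groups}

\begin{prop}\label{p:Poincare}
If $e_y$ has Jordan type $\lambda$, then
\[
\sum_{i,j}\dim\Ch_j\bigl(B_y\cap\Gr(i,M_y)\bigr)\,T^iz^j=\Sub_\lambda(T,z).
\]
Moreover $\Ch_*(B)=\bigotimes_y\Ch_*(B_y)$.
\end{prop}

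\begin{proof}
Write $B(M)$ for the scheme of submodules of a $\kb[e]$-module $M$. Let
$M=M_y\ne0$, and write $M=M'\oplus\kb[e]v$, where the second summand is a Jordan
block of the largest size $l$. Then $M'$ has type $\mu$, and the hyperplane
$M^-=M'\oplus\kb[e]ev$ has type $\lambda^-$.

A submodule $N\not\subset M^-$ surjects onto $M/M'$, by Nakayama's lemma. It is
therefore generated by $N'=N\cap M'$ and an element $v+u$, for a unique
$u\in M'/N'$. Every pair $(N',u)$ occurs, because $e^lM'=0$. The same holds in
families. So $U=B(M)\smallsetminus B(M^-)$ is a vector bundle over $B(M')$. Where
$\dim N'=i$, its rank is $|\mu|-i$ and $\dim N=i+l$. Consider the localization
sequence
\[
0\to\Ch_*(B(M^-))\to\Ch_*(B(M))\to\Ch_*(U)\to0 .
\]
It is exact on the left by Proposition \ref{p:diag} for $M^-$, because the
Schubert cells of $\Gr(i,M^-)$ are among those of $\Gr(i,M)$. Taking dimensions
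gives the recursion \eqref{eq:rec}.

The same stratification shows by induction that
$\Ch_*(B_y)\otimes\Ch_*(Y)\to\Ch_*(B_y\times Y)$ is onto for every scheme $Y$ of
finite type. So $\bigotimes_y\Ch_*(B_y)\to\Ch_*(B)$ is onto. It is injective
because its source injects into $\bigotimes_y\Ch_*(P_y)=\Ch_*(P)$.
\end{proof}

\subsection{The Hecke operator and the action of $\GL_2$}\label{ss:GL2}
The fiber of $\wt H$ over $e$ is projective, so we may define
\[
C=\wt p_*\circ(\wt p')^!\colon\Ch_j(B)\to\Ch_j(B).
\]
The map $\wt p'$ factors as $\wt H\hookrightarrow H\times_{p',P}\wt P\to\wt P$.
The first arrow is an inclusion of vector bundles over $H$, whose quotient is the
relative tangent bundle $T_{p'}$, and the second arrow is smooth. Thus
$(\wt p')^!\beta$ pushes forward to $c_{\rm top}(T_{p'})\cap p'^*\beta$ on
$H\times_PB$. It follows that
\begin{equation}\label{eq:Cstar}
\langle\alpha,C\beta\rangle=\langle C^*\alpha,\beta\rangle,\qquad\text{where}\quad
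C^*\alpha=p'_*\bigl(c_{\rm top}(T_{p'})\cdot p^*\alpha\bigr).
\end{equation}
By the definition of $H$, we have $C^*=\sum_yC_y^*$, where $C_y^*$ is the
corresponding operator on the tensor factor $\Ch^*(P_y)$.

Fix $y$ and put $m=\dim M_y$. Let $R$ be the Chow ring of the variety of complete
flags in $M_y$, generated by the Chern roots $\zeta_1,\dots,\zeta_m$. Then
$\Ch^*(\Gr(i,M_y))=R^{S_i\times S_{m-i}}$. For $\alpha\in\Ch^*(P_y)$ and
$I\subset\{1,\dots,m\}$, let $\alpha(I)\in R$ be the component of $\alpha$ on
$\Gr(|I|,M_y)$, written with roots $(\zeta_j)_{j\in I}$ for the subbundle and
$(\zeta_j)_{j\notin I}$ for the quotient. Let
$\epsilon_I\in(\Q^2)^{\otimes m}$ be the tensor with the second basis vector in
the positions $I$ and the first elsewhere. Then
$\alpha\mapsto\sum_I\alpha(I)\otimes\epsilon_I$ is an isomorphism
\begin{equation}\label{eq:SW}
\Ch^*(P_y)\cong\bigl(R\otimes(\Q^2)^{\otimes m}\bigr)^{S_m}.
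\end{equation}
So $\GL_2$ acts on each $\Ch^j(P_y)$. The matrix $\diag(t_0,t_1)$ acts on
$\Ch^*(\Gr(i,M_y))$ by $t_0^{m-i}t_1^i$, and the group element $w$ replaces $I$
by its complement.

Let $V_y$ be the dual vector space of $\Ch_*(B_y)$. By Proposition \ref{p:diag} it
is a graded quotient of $\Ch^*(P_y)$. We write $z^{\deg}$ for the operator equal
to $z^j$ in degree $j$.

\begin{prop}\label{p:GL2}
The operator $C_y^*$ is the action of $w\in\mathfrak{gl}_2$. The action of
$\GL_2$ descends to $V_y$. If $e_y$ has type $\lambda$ and
$g\in\GL_2(\mathbf C)$ is conjugate to $\diag(t_0,t_1)$, then
\[
\Tr(z^{\deg}g,\,V_y)=t_0^{|\lambda|}\Sub_\lambda(t_1/t_0,z).
\]
\end{prop}

\begin{proof}
Let $\pi$ be the bundle of lines in a vector bundle with Chern roots $\zeta_j$,
and let $\zeta$ be the first Chern class of the tautological line. For a
polynomial $f$ with coefficients from the base we have the standard identities
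\[
\pi_*f(\zeta)=\sum_j\frac{f(\zeta_j)}{\prod_{i\ne j}(\zeta_i-\zeta_j)},\qquad
c_{\rm top}(T_\pi)=\sum_j\prod_{i\ne j}(\zeta_i-\zeta).
\]
Hence $\pi_*(c_{\rm top}(T_\pi)f(\zeta))=\sum_jf(\zeta_j)$. The fiber of $p'$
over $N'$ consists of the lines in $M_y/N'$ and the lines in the dual of $N'$. So
\eqref{eq:Cstar} becomes
\[
(C_y^*\alpha)(I)=\sum_{j\notin I}\alpha(I\cup\{j\})
+\sum_{j\in I}\alpha(I\smallsetminus\{j\}),
\]
which is the action of $w\in\mathfrak{gl}_2$.

The kernel of $\Ch^*(P_y)\to V_y$ is stable under $C_y^*$, by \eqref{eq:Cstar}
for $\Sigma=\{y\}$. It is graded by $i$, and hence stable under diagonal matrices.
These together with $w$ generate the Lie algebra $\mathfrak{gl}_2$, so the kernel
is stable under $\GL_2$. To compute the trace we may therefore take $g$ diagonal,
and apply Proposition \ref{p:Poincare}.
\end{proof}

\section{Special cycles and their classes}\label{s:cycles}

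In this section we recall the special cycles, and show that the class
\eqref{eq:class} is an invariant of the underlying scheme.

\subsection{Hermitian shtukas}\label{ss:sht}
Let $\Bun$ be the stack of rank $n$ bundles $\cF$ on $X'\times S$ with a Hermitian
isomorphism $\cF\cong\s^*\cF^\vee$. An $S$-point of $\Hk^r$ consists of legs
$x_1,\dots,x_r\in X'(S)$, points $\cF_0,\dots,\cF_r$ of $\Bun(S)$, and inclusions
of vector bundles
\[
\cF_{i-1}\supset\cF_i^\flat\subset\cF_i\qquad(1\le i\le r)
\]
compatible with the forms. We require $\cF_{i-1}/\cF_i^\flat$ to be a line bundle
on the graph of $x_i$, and $\ell_i:=\cF_i/\cF_i^\flat$ to be a line bundle on the
graph of $y_i:=\s x_i$. These two graphs are disjoint. An $S$-point of $\Sht^r$
is such a chain with an isometry $\cF_r\cong\ft\cF_0$.

The bundle $\cF_{i-1}$ equals $\cF_i^\flat$ away from $x_i$, and equals
$\s^*(\cF_i^\flat)^\vee$ away from $y_i$. So, given $\cF_i$, the $i^{\rm th}$
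modification amounts to a point $(y_i,\ell_i)$ of the $n$-dimensional variety
$\PP(\cF_i)$ of quotient lines. The map $\Hk^r\to\Bun$ recording $\cF_r$ is thus
a tower of $r$ smooth maps. By the general theory of shtukas, $\Sht^r$ is a smooth
Deligne--Mumford stack of dimension $rn$, locally of finite type over $k$; see
\cite{Var,AH} and \cite[Lemme 2.13]{Laf}.

In a first-order deformation, $\ft\cF_0$ is canonically constant. Hence
$T_{\Sht^r}$ is the pullback of the relative tangent bundle of this tower. It has
a filtration
\begin{equation}\label{eq:filt}
0=T_0\subset T_1\subset\dots\subset T_r=T_{\Sht^r},\qquad
T_i/T_{i-1}=T_{(y_i,\ell_i)}\PP(\cF_i),
\end{equation}
where $T_i$ consists of the deformations in which the part of the chain from
$\cF_i$ to $\cF_r$ is constant. By the Euler sequence,
\begin{equation}\label{eq:TSht}
[T_{\Sht^r}]=\sum_{i=1}^r
\Bigl([\underline{\Hom}(\cF_i|_{y_i},\ell_i)]+[y_i^*T_{X'}]-[\cO]\Bigr).
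\end{equation}

For a vector bundle $\cG$ on $X'$, an $S$-point of $\cZ^r_\cG$ is a shtuka with
maps $t_i\colon\cG_S\to\cF_i$, $0\le i\le r$, such that $t_r=\ft t_0$ and
$t_{i-1}=t_i$ away from $x_i$ and $y_i$. The last condition says that $t_{i-1}$
and $t_i$ come from one map to $\cF_i^\flat$. The form induced on $\cG_S$ is
independent of $i$ and fixed by $\tau$, so it is locally constant on $S$. The open
and closed substack where it equals $a$ is $\cZ^r_\cG(a)$. The open substack
where the $t_i$ are injective on geometric fibers is $\cZ^{r,\circ}_\cG$.

\begin{lemma}\label{l:open}
Let $\cG'\subset\cG$ be vector bundles of the same rank. Over the locus where no
$x_i$ or $y_i$ lies in $\supp(\cG/\cG')$, the restriction map
$\cZ^r_\cG\to\cZ^r_{\cG'}$ is an open and closed immersion.
\end{lemma}

\begin{proof}
Consider an $S$-point of $\cZ^r_{\cG'}$ over this locus. The map $t_i$ extends,
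necessarily uniquely, to $\cG$ if and only if its image $o_i$ in
$\underline{\Hom}(\cG',\cF_i)/\underline{\Hom}(\cG,\cF_i)$ vanishes. The direct
image of this quotient is a vector bundle $\Pi_i$ on $S$. The shtuka structure
gives $(\Pi_0,o_0)\cong\dots\cong(\Pi_r,o_r)\cong\Fr_S^*(\Pi_0,o_0)$. So the ideal
$J$ of the zero scheme of $o_0$ satisfies $J=J^{[q]}\subset J^2$. A finitely
generated ideal with $J=J^2$ is generated by an idempotent.
\end{proof}

\subsection{Special cycles of corank $n$}\label{ss:corankn}
Put $Z=\cZ^r_\cE(a)$ and $M=H^0(X',\cQ)$. The form $a$ identifies $\s^*\cE^\vee$
with the dual lattice of $\cE$. Taking sums of residues, we get a perfect
symmetric $k$-bilinear form on $M$, for which multiplication by $f$ is adjoint to
multiplication by $\s^*f$. Decompose $M_{\kb}=\bigoplus_yM_y$ over the geometric
points $y$ of $\supp\cQ$. Then $M_{\s y}$ is dual to $M_y$. If $y$ lies over $v$,
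then $\vp_v$ acts on $M_y$ by a nilpotent $e_y$ of type $\lambda(v)$, and
$e_{\s y}$ is the adjoint of $e_y$.

For each $v$ with $\lambda(v)\ne\varnothing$ choose a geometric point $y_v$ of
$X'$ over $v$. The set
\[
\Sigma=\{\Fr^j(y_v):\lambda(v)\ne\varnothing,\ 0\le j<\deg v\}
\]
contains exactly one point of each pair $\{y,\s y\}$ in $\supp\cQ$. Apply
\S\ref{ss:setup} to $(M_y,e_y)_{y\in\Sigma}$. By setting $N_{\s y}=N_y^\perp$, we
view $P$ as the variety of Lagrangians of the form $\bigoplus_yN_y$ in $M_{\kb}$.
Likewise $\frg$ is the space of self-adjoint endomorphisms preserving every $M_y$.
In these terms $B$ is the scheme of $\cO_{X'}$-stable Lagrangians, and $P$,
$\frg$, $\wt P$, $e$ and $B$ are all defined over $k$. We write $\phi$ for the
resulting $\kb$-linear Frobenius endomorphisms. On points, $\phi$ is $\ft(-)$.

\begin{prop}\label{p:chains}
The stack $Z$ is a projective $k$-scheme, its legs lie in $\supp\cQ$, and as a
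scheme
\[
Z_{\kb}=\{(N^0,\dots,N^r)\in B^{r+1}:(N^{i-1},N^i)\in H\text{ for }1\le i\le r,\
N^r=\phi(N^0)\}.
\]
\end{prop}

\begin{proof}
At an $S$-point of $Z$, the map $a$ factors as
$\cE_S\to\cF_i\to\s^*\cE_S^\vee$. Both arrows are injective on fibers, so their
cokernels are flat over $S$. Thus $N^i=\cF_i/\cE_S$ is an $\cO_{X'}$-stable
subbundle of $M\otimes\cO_S$. Conversely, the preimage in $\s^*\cE_S^\vee$ of such
a subbundle $N$ is a vector bundle, whose dual lattice is the preimage of
$N^\perp$. So to give $(\cF_i,t_i)$ is to give a stable Lagrangian $N^i$. The
isometry $\cF_r\cong\ft\cF_0$ says that $N^r=\ft N^0$.

The quotient $\cF_{i-1}/\cF_i^\flat$ is a subquotient of $\cQ_S$. So if $S$ is a
connected $\kb$-scheme, $x_i$ is set-theoretically a point $y$ of $\supp\cQ$. Then
$N^i_y$ is a hyperplane in $N^{i-1}_y$, and nothing changes outside $\{y,\s y\}$.
This means that $(N^{i-1},N^i)\in H$. Conversely, such a pair determines
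$\cF_i^\flat$ as the preimage of $N^\flat=N^{i-1}\cap N^i$. It determines $x_i$
through the action of $\cO_{X'}$ on the line bundle $N^{i-1}/N^\flat$, and the
action on the dual line bundle $N^i/N^\flat$ is then through $\s x_i$. This proves
the formula for $Z_{\kb}$. By descent, $Z\to\Gr(d,M)^{r+1}$ is a closed immersion.
\end{proof}

For a good framing, Proposition \ref{p:chains} and Lemma \ref{l:open} show that
$Z$ is open in $\cZ^r_{\oplus\cL_j}$, which is the fiber product of the
$\cZ^r_{\cL_j}$ over $\Sht^r$. It lies in the fiber product of the
$\cZ^{r,\circ}_{\cL_j}$, since the $t_i$ are injective on $Z$.

\subsection{Special cycles of corank one}

\begin{prop}\label{p:dim}
For every line bundle $\cL$ on $X'$ we have $\dim\cZ^{r,\circ}_\cL\le r(n-1)$.
\end{prop}

\begin{proof}
Let $S$ be a reduced irreducible component of an \'etale chart of
$(\cZ^{r,\circ}_\cL)_{\kb}$, and let $\Theta$ be its tangent space at a general
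closed point. Along any tangent vector $(\cF_r,t_r)=\ft(\cF_0,t_0)$ is constant,
and $t_r$ determines the other $t_i$. So $\Theta$ embeds in the tangent space of
$\Sht^r$, and $(\cF_i,t_i)$ is constant along $\Theta\cap T_i$. By
\eqref{eq:filt} it suffices to show, for $1\le i\le r$, that the image of
$\Theta\cap T_i$ in $T_{(y_i,\ell_i)}\PP(\cF_i)$ is a proper subspace.

Suppose first that $t_i$ does not vanish at $y_i$, at our general point. The
condition that $\cL\to\ell_i$ be zero defines a divisor in $\PP(\cF_i)$. It is
smooth at $(y_i,\ell_i)$, since its equation restricts to a nonzero linear form on
the fiber over $y_i$. The image of $\Theta\cap T_i$ is tangent to this divisor.

Otherwise $t_i$ vanishes at $y_i$ identically on $S$. Continue the chain
indefinitely by
\[
(\cF_{j+r},t_{j+r})=\ft(\cF_j,t_j),\qquad y_{j+r}=\Fr\circ\,y_j .
\]
We claim that $y_i\colon S\to X'$ is constant, or equals $y_j$ or $\s y_j$ for
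some $j>i$. Work at a geometric generic point of $S$, and suppose that the second
alternative fails. Then all later modifications are isomorphisms at $y_i$, so
$t_j$ vanishes at $y_i$ for all $j\ge i$. Taking $j=i+hr$, we see that
$\Fr^{-h}(y_i)$ is a zero of $t_i$ for every $h\ge0$. But $t_i$ has finitely many
zeros. So $y_i$ is fixed by a power of Frobenius, and is constant.

Now $\mathrm dy_j$ vanishes on $\Theta\cap T_i$ for every $j>i$. For $j\le r$ this
is the definition of $T_i$, and for $j>r$ the map $y_j$ factors through Frobenius.
By the claim, $\mathrm dy_i$ vanishes on $\Theta\cap T_i$ too. So the image of
$\Theta\cap T_i$ is tangent to a fiber of $\PP(\cF_i)\to X'$.
\end{proof}

\subsection{Fulton's canonical class}
For a projective scheme $Z$ over a field, embedded in a smooth variety $Y$, let
\[
c_F(Z)=\{c(T_Y|_Z)\cap s(C_ZY)\}_0\in\Ch_0(Z),
\]
where $s(C_ZY)$ is the Segre class of the normal cone and $\{-\}_0$ is the part of
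dimension $0$. This class is independent of the embedding
\cite[Example 4.2.6]{Ful}, and commutes with extension of the base field. The
next lemma is a special case of Siebert's formula \cite[\S4]{Sie}.

\begin{lemma}\label{l:Fulton}
Work over $k$ or $\kb$. Let $W$ be a smooth Deligne--Mumford stack, and let $f$ be
a map from $W$ to the target of a regular closed immersion $\delta$ with normal
bundle $\cN_\delta$. Let $Z$ be an open and closed part of the preimage of
$\delta$ under $f$, and assume that $Z$ is a projective scheme. If
$[T_W]=[f^*\cN_\delta]$ in $K^0((Z_{\kb})_{\rm red})$, then
$(\delta^![W])|_Z=c_F(Z)$.
\end{lemma}

\begin{proof}
The two bundles have the same rank, so \cite[Proposition 6.1(a)]{Ful} gives
\[
(\delta^![W])|_Z=\{c(f^*\cN_\delta)\cap s(C_ZW)\}_0=\{c(T_W)\cap s(C_ZW)\}_0 .
\]
For the second equality we used that $\Ch_*(Z)$ injects into
$\Ch_*((Z_{\kb})_{\rm red})$. If $W$ is a scheme we are done. In general we repeat
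Fulton's argument. The diagonal embedding of $Z$ in $W\times Y$ gives sequences of
cones over the scheme $Z$,
\[
0\to T_Y|_Z\to C_Z(W\times Y)\to C_ZW\to0,\qquad
0\to T_W|_Z\to C_Z(W\times Y)\to C_ZY\to0 .
\]
They are exact, because exactness is \'etale local and holds for schemes. By
\cite[Example 4.1.6]{Ful}, both $c(T_W)\cap s(C_ZW)$ and $c(T_Y)\cap s(C_ZY)$
equal $c(T_W)c(T_Y)\cap s(C_Z(W\times Y))$.
\end{proof}

\subsection{The cycle class}\label{ss:class}

\begin{thm}\label{th:class}
For every good framing, $[\cZ^r_\cE(a)]=c_F(\cZ^r_\cE(a))$.
\end{thm}

\begin{proof}
We first write equations for the special cycles. Put $\cF_0^\flat=\cF_0$. Let
$\cU\subset\Sht^r$ be a quasi-compact open substack containing the image of $Z$.
Let $D$ be a large multiple of a fiber of $\nu$ disjoint from $\supp\cQ$, and put
$\cG_j=\cL_j(-D)$. Then $H^1(\cG_j^{-1}\otimes\cF_i^\flat)=0$ for all $i,j$ at all
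geometric points of $\cU$. Put $\cG=\bigoplus_j\cG_j\subset\cE$. The legs of $Z$
lie in $\supp\cQ$, so we may shrink $\cU$ until all $x_i$ and $y_i$ avoid
$\supp(\cE/\cG)$.

The spaces $\Hom(\cG_j,\cF_i^\flat)\subset\Hom(\cG_j,\cF_i)$ now form vector
bundles on $\cU$, with quotient $y_i^*\cG_j^{-1}\otimes\ell_i$ for $i\ge1$. Let
$W_j$ be the total space of $\bigoplus_{i=0}^r\Hom(\cG_j,\cF_i^\flat)$, and let
$\cV_j$ be the pullback to $W_j$ of $\bigoplus_{i=0}^r\Hom(\cG_j,\cF_i)$. By
definition, $\cZ^r_{\cG_j}|_\cU$ is the zero locus of the section
\[
(u_0,\dots,u_r)\longmapsto(u_0-u_1,\ \dots,\ u_{r-1}-u_r,\ u_r-\ft u_0)
\]
of $\cV_j$. By Lemma \ref{l:open} it contains $\cZ^{r,\circ}_{\cL_j}|_\cU$ as an
open substack. The stack $W_j$ is smooth, and
$\dim W_j-\operatorname{rank}\cV_j=rn-r$. So by Proposition \ref{p:dim} the
section is regular along this open substack. The latter therefore has pure
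dimension $r(n-1)$, and its fundamental cycle is the restriction of
$0_{\cV_j}^![W_j]$ \cite[Proposition 14.1]{Ful}. (With another choice of $\cU$
and $D$, this proves purity near any point of $\cZ^{r,\circ}_{\cL_j}$.)

Let $W=W_1\times_\cU\dots\times_\cU W_n$ and $\cV=\bigoplus_j\cV_j$. The zero
locus of the resulting section of $\cV$ is $\cZ^r_\cG|_\cU$, and $Z$ is open and
closed in it by Lemma \ref{l:open}. The $W_j$ are smooth over $\cU$, so their
intersection product over $\cU$ is $[W]$. As Gysin maps commute, we get
\[
[\cZ^r_\cE(a)]=(0_\cV^![W])|_Z .
\]

It remains to check the hypothesis of Lemma \ref{l:Fulton}. Let $S$ be a connected
component of $(Z_{\kb})_{\rm red}$. Each $y_i$ is constant on $S$, so $y_i^*\cG$
and $y_i^*T_{X'}$ are trivial. By \eqref{eq:TSht}, in $K^0(S)$ we have
\[
[T_W]-[\cV]=[T_{\Sht^r}]-\sum_{i=1}^r[\underline{\Hom}(y_i^*\cG,\ell_i)]
=\sum_{i=1}^r\Bigl([\underline{\Hom}(\cF_i|_{y_i},\ell_i)]-n[\ell_i]\Bigr).
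\]
Let $\vp$ be a uniformizer at $y=y_i$. The part of $\cF_i/\vp\cE_S$ supported at
$y$ is a vector bundle on $S$. Filtering it by $\cE_S$, we find that its class is
$n[\cO]+[N^i_y]$. Filtering it by $\vp\cF_i$, we find
$[N^i_y]+[\cF_i|_y]$. Hence $[\cF_i|_y]=n[\cO]$, and $[T_W]=[\cV]$.
\end{proof}

\section{The intersection number as a trace}\label{s:trace}

We now use a second system of equations for $Z$, to which the degeneration of
Lemma \ref{l:Gamma} applies. We work over $\kb$, with the notation of
\S\ref{ss:corankn}.

\begin{prop}\label{p:trace}
We have $\deg c_F(\cZ^r_\cE(a))=\Tr(C^r\phi_*,\,\Ch_*(B))$.
\end{prop}

\begin{proof}
For a scheme $Y$ with a map $(\xi,\xi')\colon Y\to\wt P\times\wt P$, let
$\Fix(Y)\subset Y\times\wt H^r$ be defined by the $r+1$ equations
\begin{equation}\label{eq:loop}
\xi=\wt p(h_1),\qquad \wt p'(h_i)=\wt p(h_{i+1})\quad(1\le i<r),\qquad
\wt p'(h_r)=\phi(\xi').
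\end{equation}
For $r=0$ the single equation is $\xi=\phi(\xi')$. Thus $\Fix(Y)$ is a preimage of
the diagonal $\delta\colon\wt P^{r+1}\to\wt P^{2r+2}$, and we have a homomorphism
\[
I\colon\Ch_*(Y)\to\Ch_{*-\dim\frg}(\Fix(Y)),\qquad
I(c)=\delta^!(c\times[\wt H^r]).
\]

Take $Y=\Gamma$. On $\Fix(\Gamma)$, the points $\xi$, $h_i$ and $\phi(\xi')$ all
have the same image $A\in\frg^\circ$. Hence $A=\phi(\rho(\theta,A))$. Since
$\mathrm d\phi=0$, this equation defines a subscheme of $\A^1\times\frg^\circ$
which is \'etale over $\A^1$. By Lemma \ref{l:Gamma}(1) it has the section $A=e$,
which is then open and closed. So the condition $A=e$ defines an open and closed
subscheme $\Fix^e\subset\Fix(\Gamma)$. It is closed in
$\A^1\times B^2\times H^r$, and hence proper over $\A^1$. The $1$-cycle class
$I([\Gamma])|_{\Fix^e}$ specializes at $\theta$ to
$I([\Gamma_\theta])|_{\Fix^e_\theta}$. The degree of the latter is therefore
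independent of $\theta$.

At $\theta=1$ we have $\Fix^e_1=Z_{\kb}$, by Lemma \ref{l:Gamma}(3) and
Proposition \ref{p:chains}. The variety
$\Gamma_1\times\wt H^r\cong\wt P^\circ\times\wt H^r$ is smooth. By
\eqref{eq:trivial}, its tangent bundle and $\cN_\delta$ both have class
$(r+1)[\frg\otimes\cO]$. So the degree is $\deg c_F(Z)$, by Lemma \ref{l:Fulton}.

At $\theta=0$, we push forward along $\Gamma_0\subset\wt P^\circ\times B$. On
$\Fix(\wt P^\circ\times B)$ the condition $A=e$ is automatic, and this scheme is
projective. By \eqref{eq:decomp} the degree is
\[
\sum_j\deg I\bigl((\alpha_j\cap[\wt P^\circ])\times\beta_j\bigr).
\]
Impose the equations \eqref{eq:loop} one at a time from right to left, pushing
forward to $B$ after each. Starting from $\phi_*\beta_j$, each of the first $r$
steps applies $\wt p_*(\wt p')^!=C$, and the last step caps with $\alpha_j$. The
degree is thus $\sum_j\langle\alpha_j,C^r\phi_*\beta_j\rangle$, which is the
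trace by Proposition \ref{p:diag}.
\end{proof}

\part{The comparison}

\section{Matching the two sides}\label{s:match}

\subsection{Proof of the main theorem}
Independence of the framing is contained in Theorem \ref{th:class}. Combine that
theorem with Proposition \ref{p:trace}, and pass to the dual space using
Proposition \ref{p:Poincare} and \eqref{eq:Cstar}. With $u=s\log q$, we obtain
\begin{equation}\label{eq:gen}
\sum_{r\ge0}\deg[\cZ^r_\cE(a)]\,\frac{u^r}{r!}
=\Tr\Bigl(\phi^*\circ\bigotimes_{y\in\Sigma}\exp(uC_y^*),\
\bigotimes_{y\in\Sigma}V_y\Bigr).
\end{equation}

Fix $v$ with $\lambda(v)\ne\varnothing$, and write $y=y_v$ and $f=\deg v$.
Frobenius permutes cyclically the $f$ factors of $P$ over $v$, through maps
\[
P_y\to P_{\Fr(y)}\to\dots\to P_{\Fr^f(y)}\cong P_y
\]
which respect the subschemes of stable subspaces. Each of the $f$ arrows
multiplies Chern roots by $q$, so in terms of \eqref{eq:SW} it induces
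$q^{\deg}$. If $v$ is split, then $\Fr^f(y)=y$ and the final isomorphism is the
identity. If $v$ is inert, then $\Fr^f(y)=\s y$ and the final isomorphism is
$N\mapsto N^\perp$. This exchanges the tautological subbundle and quotient bundle
and dualizes them, so it induces $(-1)^{\deg}w$, with $w\in\GL_2$. Put $w_v=1$ in
the split case and $w_v=w$ in the inert case. Then the whole cycle induces
$(\eta_vq_v)^{\deg}w_v$.

By Proposition \ref{p:GL2}, each $\exp(uC_y^*)$ is the action of
$\exp(uw)\in\GL_2(\mathbf C)$, which commutes with all these operators. The trace
of a map that permutes tensor factors cyclically is the trace of the composite on
one factor. So \eqref{eq:gen} equals
\[
\prod_v\Tr\bigl((\eta_vq_v)^{\deg}\,w_v\exp(u\deg(v)\,w),\ V_{y_v}\bigr).
\]
Since $w$ is conjugate to $\diag(1,-1)$, the matrix $w_v\exp(u\deg(v)w)$ is
conjugate to $\diag(q_v^s,\eta_vq_v^{-s})$. Proposition \ref{p:GL2} and
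\eqref{eq:Eis} now give
\[
\sum_{r\ge0}\deg[\cZ^r_\cE(a)]\,\frac{(s\log q)^r}{r!}
=\prod_vq_v^{|\lambda(v)|s}\Sub_{\lambda(v)}(\eta_vq_v^{-2s},\eta_vq_v)
=q^{ds}\,\wt E_a(m(\cE),s,\Phi).
\]
Comparing Taylor coefficients at $s=0$ proves Theorem \ref{th:main}.\qed

\subsection{The split case}
Suppose that $X'=X\coprod X$, so that $\cE=(\cE_1,\cE_2)$ and $a$ amounts to an
injection $\cE_1\to\cE_2^\vee$. Counting points in the stratification of
Proposition \ref{p:Poincare} shows that $\Sub_\lambda(T,q_v)$ enumerates, by
length, the submodules of an $\cO_v$-module of type $\lambda$. The two sides of
the theorem therefore take the form
\[
\wt E_a(m(\cE),s,\Phi)=\sum_{\cI}q^{-2s\deg\cI},\qquad
\deg[\cZ^r_\cE(a)]=\sum_{\cI}(d-2\deg\cI)^r,
\]
where $\cI$ runs over the subsheaves of $\cE_2^\vee/\cE_1$.

\end{document}
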